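# Rational cycle integrals of meromorphic modular forms from Hurwitz class numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwagenscheidt proved that certain linear combinations of the meromorphic modular forms $f_{k,d}$, $d<0$, have rational cycle integrals. We give a short proof by classical methods. An elementary integral shows that, up to rational terms and factors, the odd periods of $f_{k,d}$ are the coefficients of the holomorphic projection of a Rankin–Cohen bracket of two Eisenstein series. Continued fractions then give all cycle integrals at once.

## 1. Introduction

For $m>0$ let $\mathcal Q_{-m}$ be the set of positive definite integral binary quadratic forms $Q=[a,b,c]$ of discriminant $-m$. Write $Q(z)=az^2+bz+c$. For $k\ge2$,
$$f_{k,-m}(z)=\frac{m^{k-1/2}}{\pi}\sum_{Q\in\mathcal Q_{-m}}Q(z)^{-k}$$
is a meromorphic modular form of weight $2k$ for $\Gamma=\mathrm{PSL}_2(\mathbb Z)$ that decays exponentially at the cusp [Be].

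Let $A$ be an integral binary quadratic form of non-square discriminant $D>0$, with stabilizer $\Gamma_A$, and let $S_A$ be the geodesic joining its roots. The cycle integral of a form $F$ of weight $2k$ is
$$\mathcal C_A(F)=\int_{\Gamma_A\backslash S_A}F(z)A(z)^{k-1}\,dz .$$
An integral through poles is always a principal value: the mean of the two integrals obtained by moving the path slightly to the left and to the right.

**Theorem 1** (Schwagenscheidt [S, Theorem 1.2]). *Let $k\ge3$ be odd. Let $g=\sum a_g(n)q^n$ be a weakly holomorphic modular form of weight $3/2-k$ for $\Gamma_0(4)$, with $a_g(n)=0$ unless $n\equiv0,1\pmod 4$. Suppose that $a_g(n)\in\mathbb Q$ for $n<0$, and put*
$$F=\sum_{m>0}a_g(-m)f_{k,-m}.$$
*Then $\mathcal C_A(F)\in\mathbb Q$ for every $A$.*

### Previous work

The theorem was conjectured by Löbrich and Schwagenscheidt [LS1]. The proof in [S] is the only one I know. It combines:

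1. the realization of $f_{k,-m}$ as a derivative of a regularized theta lift of a Maass–Poincaré series [ABS];
2. identities between cycle integrals of derivatives of Laplace eigenfunctions [AS];
3. an evaluation of the cycle integrals of the Siegel theta function in terms of Hecke's indefinite theta series;
4. the method of Bruinier, Ehlen and Yang for evaluating regularized integrals [BEY];
5. the theorem of Li and Schwagenscheidt [LiS] that unary theta series are shadows of mock modular forms with rational coefficients.

Two recent papers treat neighbouring statements. The results of [AFHI] on traces over all geodesics of a given discriminant also use theta lifts. Du [Du] proves, by a much longer geometric argument, that the Heegner cycle attached to $g$ vanishes in a Chow group.

### What is new

The proof of Theorem 1 in §§2–5 uses none of 1–5. Its modular inputs are classical Eisenstein series, Rankin–Cohen brackets and holomorphic projection. No auxiliary modular form depends on $A$, and poles on the geodesic are allowed. We first prove the following statement, in which $A$ does not appear.

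**Theorem 2.** *For $F$ as in Theorem 1, the periods $\omega_\nu(F)=\int_0^{i\infty}F(z)z^\nu\,dz$ are rational for $0<\nu<2k-2$.*

The only substantial computation is Lemma 4. In §6, which is not needed for Theorem 1, the same lemma recovers the explicit formula and the higher level version in [S].

Several ideas are borrowed. For positive discriminants, Kohnen and Zagier [KZ] related the periods of $f_{k,D}$ to brackets of Eisenstein series with Jacobi's theta function. Here Zagier's class number series takes the place of the theta function. Recognizing an infinite sum as a holomorphic projection goes back to Gross and Zagier [GZ], and Mertens [Me] projected brackets involving the class number series. The continued fraction argument is Manin's [Ma]. Periods of the meromorphic forms were studied in [LS2], where rationality is obtained by combining different periods of one form.

## 2. Classical tools

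Write $\tau=u+iv$, $e(x)=e^{2\pi ix}$ and $q^n=e(n\tau)$. The symbol $(x)_n$ is the rising factorial.

**Eisenstein series.** For odd $l\ge1$, the series
$$G_{l+1}(\tau)=\frac{\delta_{l,1}}{8\pi v}-\frac{B_{l+1}}{2l+2}+\sum_{a,c\ge1}c^l q^{ac}$$
has weight $l+1$ for $\Gamma$. Here $B_{l+1}$ is a Bernoulli number.

Let $H(n)\in\mathbb Q$ be the Hurwitz class numbers. They vanish unless $n\equiv0,3\pmod4$, and $H(0)=-1/12$. Zagier's Eisenstein series [Z]
$$\mathcal H(\tau)=\sum_{n\ge0}H(n)q^n+\frac1{16\pi}\sum_{b\in\mathbb Z}q^{-b^2}\int_v^\infty x^{-3/2}e^{-4\pi b^2x}\,dx$$
has weight $3/2$ for $\Gamma_0(4)$.

For $\epsilon\in\{0,1\}$ and $b\in\mathbb R$ put
$$\beta_{\epsilon,b}(\tau)=\frac{q^{-b^2}}{\pi}\int_{\mathbb R}w(s)\,e^{-4\pi v(b^2+s^2)}\,ds,\qquad w(s)=\operatorname{Re}\frac{(is)^\epsilon}{b+is}.$$
Thus $w=b/(b^2+s^2)$ if $\epsilon=0$, and $w=s^2/(b^2+s^2)$ if $\epsilon=1$. Inserting $x^{-3/2}/(16\pi)=\int_{\mathbb R}s^2e^{-4\pi xs^2}ds$ in $\mathcal H$ gives
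$$\mathcal H=\sum_{n\ge0}H(n)q^n+\frac14\sum_{b\in\mathbb Z}\beta_{1,b}.\tag{1}$$

**Brackets** [C]. Put $f^{(\mu)}=(\frac1{2\pi i}\frac{\partial}{\partial\tau})^\mu f$. If $f_1,f_2$ are smooth and transform with weights $\kappa_1,\kappa_2$, then
$$[f_1,f_2]_j=\sum_{\mu=0}^j(-1)^\mu\binom{\kappa_1+j-1}{\mu}\binom{\kappa_2+j-1}{j-\mu}f_1^{(j-\mu)}f_2^{(\mu)}$$
transforms with weight $\kappa_1+\kappa_2+2j$. This is a formal consequence of the chain rule and does not require holomorphy.

**Holomorphic projection.** For $\Phi=\sum_m\phi_m(v)q^m$ and $m>0$ put
$$\operatorname{pr}_m\Phi=\frac{(4\pi m)^{k-1/2}}{\Gamma(k-\frac12)}\int_0^\infty\phi_m(v)e^{-4\pi mv}v^{k-3/2}\,dv .$$
For $x\ge0$ and integers $0\le\mu<k$, the gamma integral gives
$$\operatorname{pr}_m\big(e^{-4\pi xv}q^m\big)=\Big(\frac m{m+x}\Big)^{k-1/2},\qquad \operatorname{pr}_m\frac{q^m}{(4\pi v)^{\mu}}=\frac{m^\mu}{(k-\frac12-\mu)_\mu}.\tag{2}$$
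We use holomorphic projection in the following standard form.

**Lemma 3.** *Let $k$ and $g$ be as in Theorem 1. Let $\Phi$ be smooth of weight $k+1/2$ for $\Gamma_0(4)$, with $\phi_m=0$ unless $m\equiv0,3\pmod4$. Suppose that $\Phi=C+O(v^{-1/2})$ as $v\to\infty$, with $C$ constant. Then*
$$C\,a_g(0)+\sum_{m>0}a_g(-m)\operatorname{pr}_m\Phi=0 .$$
*Moreover, $a_g(0)\in\mathbb Q$.*

*Proof.* Separate even and odd exponents and replace $\tau$ by $\tau/4$. This turns $\Phi$ and $g$ into two-component forms for the full modular group, with mutually dual unitary multiplier systems. (See [EZ, §5]; the calculation there uses only the transformation laws.) There is now only one cusp.

By holomorphic projection ([St], [GZ, IV.5], and [IRR] for vector-valued forms), the series $h=C+\sum_{m>0}\operatorname{pr}_m(\Phi)q^m$ is a holomorphic modular form of the same type as $\Phi$. To recall the argument, one subtracts an Eisenstein series to get $C=0$. Unfolding Poincaré series then identifies $h$ with the cusp form that has the same Petersson products with cusp forms as $\Phi$.

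The dot product of the vectors attached to $g$ and $h$ is weakly holomorphic of weight $2$ for $\Gamma$. Its constant term vanishes by the residue theorem, which is the first claim. For the second, take for $\Phi$ Cohen's Eisenstein series of weight $k+1/2$ [C]. It has rational coefficients and constant term $\zeta(1-2k)\ne0$. ∎

## 3. One integral

**Lemma 4.** *Let $k=l+1+\epsilon+2j\ge2$, with integers $l,j\ge0$ and $\epsilon\in\{0,1\}$. Let $Q=[a,b,c]$ be a real positive definite form, and put $n=4ac$ and $m=n-b^2$. Then*
$$\frac{m^{k-1/2}}\pi\int_0^{i\infty}\frac{z^{k-1+l}}{Q(z)^k}\,dz=K\,c^l\operatorname{pr}_m\,[q^n,\beta_{\epsilon,b}]_j,\tag{3}$$
*where the bracket is taken in weights $l+1$ and $\epsilon+1/2$, and*
$$K=\frac{2^{k-1+l}\,j!\,(\frac12)_{k-1-j}}{(k-1)!}\in\mathbb Q^\times .$$
*For fixed $m$ and $|b|\ge1$, both sides are $O(c^ln^{-(k+l)/2})$, even if all integrands are replaced by their absolute values.*

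*Proof.* Put $r=2j+\epsilon$, and first let $b\ne0$. We show that both sides are multiples of
$$J=r!\int_{\mathbb R}\frac{ds}{(b+is)^{r+1}(n+s^2)^{l+1/2}} .$$

*The left side.* Put $z=iy$ and $s=ay-c/y$. Then $Q(z)/z=b+is$ and $dz/z=ds/\sqrt{4ac+s^2}$, so
$$\int_0^{i\infty}\frac{dz}{Q(z)}=\int_{\mathbb R}\frac{ds}{(b+is)\sqrt{4ac+s^2}} .$$
Apply $(-\partial_a)^l(-\partial_b)^r$. Since $l+r=k-1$, this gives
$$(k-1)!\int_0^{i\infty}\frac{z^{k-1+l}}{Q(z)^k}\,dz=(\tfrac12)_l\,(4c)^l\,J.\tag{4}$$

*The right side.* We have $q^{-b^2}e^{-4\pi v(b^2+s^2)}=e(s^2\tau-(b^2+s^2)\bar\tau)$. So each derivative of $\beta_{\epsilon,b}$ in the bracket inserts a factor $s^2$ under the integral. By (2),
$$\operatorname{pr}_m[q^n,\beta_{\epsilon,b}]_j=\frac{m^{k-1/2}}\pi\int_{\mathbb R}\frac{w(s)\,p(s)}{(n+s^2)^{k-1/2}}\,ds,\tag{5}$$
where
$$p(s)=\sum_{\mu=0}^j(-1)^\mu\binom{l+j}{\mu}\binom{j+\epsilon-\frac12}{j-\mu}n^{j-\mu}s^{2\mu}.$$

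This polynomial satisfies the Rodrigues formula
$$\partial_s^{\,r}(n+s^2)^{-l-1/2}=(-1)^{j+\epsilon}R\,\frac{s^\epsilon p(s)}{(n+s^2)^{k-1/2}},\qquad R=2^rj!\,(l+\tfrac12)_{j+\epsilon}.\tag{6}$$
To check it, take $n=1$ by homogeneity and put $\kappa=\epsilon+\frac12$. Differentiating the binomial series termwise shows that the left side is
$$(-1)^{j+\epsilon}R\,\frac{(\kappa)_j}{j!}\,s^\epsilon\,{}_2F_1(\kappa+j,\kappa+l+j;\kappa;-s^2).$$
By definition, $p(s)=\frac{(\kappa)_j}{j!}\,{}_2F_1(-j,-l-j;\kappa;-s^2)$. Hence (6) is Euler's transformation
$${}_2F_1(\kappa-\alpha,\kappa-\alpha';\kappa;x)=(1-x)^{\alpha+\alpha'-\kappa}\,{}_2F_1(\alpha,\alpha';\kappa;x).$$

In (5) we may replace $w(s)$ by $(is)^\epsilon/(b+is)$, whose imaginary part is odd in $s$. Insert (6) and integrate by parts $r$ times. Since $i^{\epsilon+r}=(-1)^{j+\epsilon}$, we get
$$\operatorname{pr}_m[q^n,\beta_{\epsilon,b}]_j=\frac{m^{k-1/2}}\pi\cdot\frac JR .$$
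Comparison with (4) proves (3) for $b\neq0$.

*The case $b=0$.* Each side of (3) is the mean of its limits as $b\to0^\pm$. On the left this is the definition of the principal value. On the right it holds because (5) is odd in $b$ if $\epsilon=0$, and continuous in $b$ if $\epsilon=1$.

*The bounds.* On the left, for $|b|\ge1$ we have
$$(ay^2+c)^2=|Q(iy)|^2+my^2\le(m+1)|Q(iy)|^2,$$
and the bound follows on rescaling $y$ by $\sqrt{c/a}$. In (5), use $|p(s)|\ll(n+s^2)^j$, together with $\int|w|\,ds=\pi$ if $\epsilon=0$ and $|w|\le1$ if $\epsilon=1$. ∎

## 4. Proof of Theorem 2

The substitution $z\mapsto-1/z$ gives
$$\omega_{2k-2-\nu}(F)=(-1)^{\nu+1}\omega_\nu(F)\qquad(0\le\nu\le2k-2).\tag{7}$$
So we may assume $\nu=k-1+l$ with $0\le l\le k-2$. Write $k=l+1+\epsilon+2j$. Since $k$ is odd, $\epsilon\equiv l\pmod2$.

Sum (3) over $Q\in\mathcal Q_{-m}$. For given $b$ we have $4ac=n=m+b^2$. By the divisor bound there are $O(n^{1/4})$ such forms, and for $b\neq0$ each contributes $O(n^{(l-k)/2})=O(n^{-1})$. The sum over $b$ therefore converges, and summation commutes with the integrals on both sides. We obtain
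$$\omega_\nu(f_{k,-m})=K\operatorname{pr}_m\sum_{a,c\ge1}\sum_{b\in\mathbb Z}[c^lq^{4ac},\beta_{\epsilon,b}]_j.\tag{8}$$
If $l$ is even this is zero, because $\beta_{0,-b}=-\beta_{0,b}$.

Now let $l$ be odd, and consider
$$\Phi(\tau)=[G_{l+1}(4\tau),\mathcal H(\tau)]_j .$$
It has weight $l+1+\frac32+2j=k+\frac12$. The Fourier expansions in §2 show that it satisfies the hypotheses of Lemma 3, with $C\in\mathbb Q$. Expanding by (1) gives three kinds of terms.

- The bracket of $G_{l+1}(4\tau)$ with $\sum H(n)q^n$. Since $\frac1{2\pi i}\partial_\tau(4\pi v)^{-1}=(4\pi v)^{-2}$, its coefficients are rational polynomials in $(4\pi v)^{-1}$ of degree at most $j+1<k$. By (2), it contributes a rational number to $\operatorname{pr}_m\Phi$.
- The brackets of the $q^0$-term of $G_{l+1}(4\tau)$ with the $\beta_{1,b}$. These have exponents $-b^2\le0$, so they contribute nothing.
- The remaining terms. They form $\frac14$ times the sum in (8).

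Hence
$$\operatorname{pr}_m\Phi\in\frac{\omega_\nu(f_{k,-m})}{4K}+\mathbb Q\qquad\text{for all }m>0 .$$
Multiply by $a_g(-m)$ and sum over $m$. By Lemma 3 the left side sums to $-C\,a_g(0)\in\mathbb Q$. Thus $\omega_\nu(F)\in\mathbb Q$. ∎

**Remark.** The proof gives finite formulas. For odd $l$ with $3\le l\le k-2$, writing CT for the constant term,
$$\omega_{k-1+l}(F)=-4K\cdot\mathrm{CT}\Big(g\cdot\Big[G_{l+1}(4\tau),\sum_{n\ge0}H(n)q^n\Big]_j\Big).$$
For example, $k=5$ and $g=q^{-3}+88+O(q)$ give $\omega_7(f_{5,-3})=49/12$.

## 5. Proof of Theorem 1

Let $P(X,Y)$ be a homogeneous polynomial of degree $2k-2$ with rational coefficients, and write $P(z)=P(z,1)$.

*Residues.* For $Q\in\mathcal Q_{-m}$, the residues of $P(z)/Q(z)^k$ at the two roots of $Q$ are conjugate elements of $\mathbb Q(\sqrt{-m})$. They sum to zero because $P/Q^k=O(z^{-2})$, so they lie in $i\sqrt m\,\mathbb Q$. In view of the factor $m^{k-1/2}/\pi$ in $f_{k,-m}$, every residue of $F(z)P(z)$ lies in $\frac1{2\pi i}\mathbb Q$.

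It follows that the class
$$\Lambda(x,y;P)=\int_x^yF(z)P(z)\,dz\ \in\ \mathbb C/\mathbb Q$$
is independent of the path, and that principal values give the same class. Here $x$ and $y$ are cusps, approached along geodesics, or points of $\mathbb H$ other than poles. Modularity of $F$ gives
$$\Lambda(\gamma x,\gamma y;P)=\Lambda(x,y;P\circ\gamma)\qquad(\gamma\in\Gamma).\tag{9}$$

*Paths between cusps.* For a cusp $x=a/c$ in lowest terms, with $\infty=1/0$, put $P[x]=P(a,c)$. This is well defined because $P$ has even degree, and $P[\gamma x]=(P\circ\gamma)[x]$. We claim that for all cusps $x,y$ and all $P$,
$$\Lambda(x,y;P)=\omega_0(F)\,\big(P[x]-P[y]\big)\quad\text{in }\mathbb C/\mathbb Q.\tag{10}$$
For $(x,y)=(0,\infty)$ this follows from Theorem 2 and the relation $\omega_{2k-2}(F)=-\omega_0(F)$ in (7). By (9) it then holds for every pair $(\gamma0,\gamma\infty)$. Both sides are additive along chains, and continued fractions join any two cusps by a chain of such pairs. This proves (10).

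*Closed geodesics.* Take $P=A^{k-1}$, and let $z_0\in S_A$ not be a pole. For a suitable generator $\gamma$ of $\Gamma_A$, the class of $\mathcal C_A(F)$ is $\Lambda(z_0,\gamma z_0;P)$. Since $P\circ\gamma=P$, formula (9) gives $\Lambda(z_0,\infty;P)=\Lambda(\gamma z_0,\gamma\infty;P)$. Therefore, in $\mathbb C/\mathbb Q$,
$$\mathcal C_A(F)=\Lambda(\infty,\gamma\infty;P)=\omega_0(F)\big(P[\infty]-P[\gamma\infty]\big)=0 .$$
This completes the proof of Theorem 1. ∎

## 6. Complement: the explicit formula and higher level

The paper [S] also gives a formula for $\mathcal C_A(F)$ (Theorem 4.1 there) and sketches a twisted higher level version (Theorem 5.1 there). Both follow from the case $l=0$ of Lemma 4, again without theta lifts. Hecke's theta series and a harmonic Maass form appear in this section because they occur in the statement of the formula.

**Setting.** Let $k=1+\epsilon+2j\ge2$ have either parity. Equip the space of rational binary quadratic forms with $\mathsf q(X)=-t\operatorname{disc}X$, where $t\in\mathbb Q_{>0}$. Let $L$ be an even lattice in this space, with dual $L'$ and Weil representation $\rho_L$.

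Let $g$ be weakly holomorphic of weight $3/2-k$ for $\bar\rho_L$. Its coefficients satisfy $a_g(n,-X)=(-1)^\epsilon a_g(n,X)$ for $X\in L'/L$. Put
$$F(z)=\frac1\pi\sum_{\substack{X\in L'\\ X\text{ positive definite}}}a_g(-\mathsf q(X),X)\,\frac{|\operatorname{disc}X|^{k-1/2}}{X(z)^k}.$$
Theorem 1 concerns the case where $t=1/4$ and $L'$ is the set of all integral forms. In general we replace $\Gamma_A$ by a subgroup of finite index that preserves $L$ and acts trivially on $L'/L$.

Choose $\sigma\in\mathrm{SL}_2(\mathbb R)$ with $A\circ\sigma=[0,\sqrt D,0]$. It maps the path from $0$ to $i\infty$ onto $S_A$, oriented as in [S]. Write $X\circ\sigma=[a_X,b_X,c_X]$, and put $I=L\cap A^\perp$ and $N=L\cap\mathbb QA$. By Hecke [He],
$$\vartheta_I=\sum_{Y\in\Gamma_A\backslash I',\ \mathsf q(Y)>0}\operatorname{sgn}(a_Y)\,q^{\mathsf q(Y)}\mathfrak e_Y$$
is a cusp form of weight $1$ for $\rho_I$.

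Let $\widetilde\Theta$ be a harmonic Maass form of weight $\epsilon+1/2$ for $\rho_N$ of the shape
$$\widetilde\Theta(\tau)=\widetilde\Theta^+(\tau)+\frac12\sum_{W\in N'}\beta_{\epsilon,b_W}(t\tau)\,\mathfrak e_W ,$$
where $\widetilde\Theta^+$ is a holomorphic $q$-series with finite principal part. Differentiating under the integral shows that this shape is equivalent to
$$2iv^{\epsilon+1/2}\,\overline{\partial_{\bar\tau}\widetilde\Theta}=\begin{cases}-\sqrt t\,\sum_W b_W\,q^{-\mathsf q(W)}\mathfrak e_W,&\epsilon=0,\\[2pt] -\dfrac1{8\pi\sqrt t}\sum_W q^{-\mathsf q(W)}\mathfrak e_W,&\epsilon=1.\end{cases}\tag{11}$$
Finally, let $g_{I\oplus N}$ be $g$ regarded as a form for $\bar\rho_{I\oplus N}$, with zero components outside $L'$.

**Theorem 5.** *With $K$ as in Lemma 4 for $l=0$,*
$$\mathcal C_A(F)=-K\,t^{-j}D^{(k-1)/2}\;\mathrm{CT}\big(g_{I\oplus N}\cdot[\vartheta_I,\widetilde\Theta^+]_j\big).$$

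For odd $k$ and $t=1/4$ we have $K=1$ and $-\sqrt t\,b_W=(W,A)/\sqrt D$. The constant is then $-(4D)^{(k-1)/2}$, and the statement is exactly [S, Theorem 4.1].

*Proof.* Unfold the cycle integral, substitute $z\mapsto\sigma z$ and apply Lemma 4. This gives $\mathcal C_A(F)=KD^{(k-1)/2}\,\Sigma$, where
$$\Sigma=\sum_{\substack{X\in\Gamma_A\backslash L'\\X\text{ positive definite}}}a_g(-\mathsf q(X),X)\operatorname{pr}_{|\operatorname{disc}X|}[q^{4a_Xc_X},\beta_{\epsilon,b_X}]_j .$$
Only finitely many discriminants occur, and $b_X$ runs through a discrete subgroup of $\mathbb R$. Orbits with given discriminant and given $b_X=b$ correspond to inequivalent representations of a number of size $O(1+b^2)$ by the binary lattice $I'$. For large $|b|$ there are $O(|b|^{1/2})$ of them, by the divisor bound, and each contributes $O(|b|^{-k})$. This justifies all interchanges.

The proof of Lemma 3 applies to $g_{I\oplus N}$ and $\Phi=[\vartheta_I,\widetilde\Theta]_j$. The only change is that $\Phi$ may have a principal part, which we remove by subtracting Poincaré series along with the Eisenstein series.

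In the resulting identity, $\widetilde\Theta^+$ contributes the constant term in the theorem. The non-holomorphic part contributes a sum over $X=Y+W\in\Gamma_A\backslash L'$ with $\mathsf q(X)>0$. The terms $X$ and $-X$ are equal, which cancels the factor $\frac12$. Replacing $\tau$ by $t\tau$ multiplies the bracket by $t^j$. Hence
$$\mathrm{CT}\big(g_{I\oplus N}\cdot[\vartheta_I,\widetilde\Theta^+]_j\big)+t^j\,\Sigma=0 .\qquad∎$$

**Rationality in higher level.** Here we use the same arithmetic inputs as [S]. Suppose that $a_g(n,X)\in\mathbb Q$ for $n<0$. Spaces of modular forms for Weil representations have bases with rational coefficients [Mc], and the weight of $g$ is negative. So all coefficients of $g$ are rational.

We have $N\cong(\mathbb Z,-Mx^2)$ with $M\in tD\,\mathbb Q^{\times2}$. By [LiS, Theorem 1.1], the series
$$M^{-1/2}\sum_{x\in\mathbb Z}x\,q^{x^2/4M}\mathfrak e_x\qquad\text{and}\qquad\pi^{-1}M^{1/2}\sum_{x\in\mathbb Z}q^{x^2/4M}\mathfrak e_x$$
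are images, under the operator in (11), of harmonic Maass forms whose holomorphic parts have rational coefficients. We may therefore choose $\widetilde\Theta$ so that $D^{\epsilon/2}\widetilde\Theta^+$ has rational coefficients. Theorem 5 then gives $\mathcal C_A(F)\in\mathbb Q$ for every $L$ and every $k\ge2$.

This includes the sums of level $N_0$ twisted by a genus character $\chi_\Delta$ in [S, Theorem 5.1]. Take $L=\Delta L_{N_0}$, with $L_{N_0}$ the lattice of [S, §5], and $t=1/(4N_0|\Delta|)$. The intertwining map of Alfes and Ehlen [AE], whose nonzero entries are values of $\chi_\Delta$, sends the input form to a form $g$ for $\bar\rho_L$ with rational principal part. The corresponding $F$ is the twisted sum.
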